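# Kondo temperature and local susceptibility of a substitutional magnetic impurity in the infinite Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a magnetic impurity that replaces one site of an infinite Hubbard chain is screened. The results are asymptotically exact for small exchange $J$, at every repulsion $U>0$ and every filling. The Kondo temperature is $T_K=(\pi e/2R)^{1/2}Be^{-R}$, where $R=2\pi t/\sqrt{UJ}$ and $B$ is an explicit energy of the pure chain. An exact sum rule makes the exponent independent of the filling and protects it from corrections in $U/t$. We obtain the zero temperature local susceptibility with no adjustable constant, and find that the host interaction favours screening until $U$ is of order $t^2/J$. For $K_\rho<1/\sqrt3$ the $4k_F$ Friedel oscillation dominates over an exponentially wide range of distances.

---

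The influence of host correlations on the Kondo effect has been studied for more than thirty years. Hallberg and Balseiro [1] diagonalized Hubbard rings of up to twelve sites containing a substitutional magnetic impurity. In the doped case the local susceptibility first fell and then rose with $U$, and $4k_F$ Friedel oscillations appeared at large $U$. Later numerical work found similar trends in related models [2]. For a spin attached to an unbroken Luttinger liquid, $T_K$ is a power of the exchange [3]. A deep substitutional level, however, cuts the chain and couples to two ends. The fixed points of that problem were identified by Fabrizio and Gogolin [4] and by Kim [5], with phenomenological couplings and without the marginal backscattering of the host.

Backscattering is known to matter in spin chains. A Heisenberg chain with one weak end bond is integrable and has $\ln T_K\propto-J^{-1/2}$ [6]. Laflorencie, Sørensen and Affleck [7] explained this law by a one-loop flow whose coefficient contains a nonuniversal boundary amplitude. The law has recently been obtained for integrable chains of higher spin [8]. Solvable impurities in itinerant hosts have also been constructed [9], but they need a special form of the coupling and do not include the substitutional impurity.

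Here we treat the model of Ref. [1] in the thermodynamic limit. We prove a lattice sum rule that fixes the boundary amplitude for all $U$ and all fillings. We then integrate the flow to two loops, which determines $T_K$ and the susceptibility together with their prefactors. The sum rule is rigorous. The asymptotic formulas are renormalization group results, not mathematical theorems: they rest on the standard low energy theory of the Hubbard chain and on published solutions that we state where they are used.

The Hamiltonian is

$$
H=H_0-t'\sum_\sigma\left[d^\dagger_\sigma(c_{1\sigma}+c_{L\sigma})+{\rm h.c.}\right]+\epsilon_l n_d+U_l n_{d\uparrow}n_{d\downarrow},\qquad
H_0=-t\sum_{j=1}^{L-1}X_j+UW, \tag{1}
$$

with $X_j=\sum_\sigma(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.})$ and $W=\sum_j n_{j\uparrow}n_{j\downarrow}$. We take a density $0<n\le1$, with $k_F=\pi n/2$. Larger densities follow from a particle-hole transformation.

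As in Ref. [1], the energies $E_-=-\epsilon_l$ and $E_+=\epsilon_l+U_l$ are large. Unless stated otherwise, we let $L\to\infty$ and then $E_\pm\to\infty$ at fixed $t$, $t'$, $U$ and $n$. The Schrieffer-Wolff transformation [10] leaves a spin ${\bf S}$ and gives

$$
H=H_0+\sum_{i,j\in\{1,L\}}\left[\tfrac12J\,{\bf S}\cdot c^\dagger_i\boldsymbol\sigma c_j+Vc_i^\dagger c_j\right]+O(J^2),\qquad
J=2t'^2\left(\frac1{E_-}+\frac1{E_+}\right), \tag{2}
$$

with $V=O(J)$. The exchange terms with $i=j$ couple ${\bf S}$ to the end spins ${\bf s}_1$ and ${\bf s}_L$, where ${\bf s}_j=\frac12c_j^\dagger\boldsymbol\sigma c_j$. The terms with $i\ne j$ describe tunnelling through the impurity. In the normalization of Ref. [1] the local susceptibility is

$$
\chi_l=2\sum_\nu\frac{|\langle\nu|S^-|0\rangle|^2}{E_\nu-E_0}=4\int_0^\infty d\tau\,\langle S^z(\tau)S^z(0)\rangle . \tag{3}
$$

We begin with an exact property of the open chain $H_0$. Consider the Yangian generator of Uglov and Korepin [11],

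$$
{\bf Q}=\sum_{i<j}{\bf s}_i\times{\bf s}_j-\frac tU\sum_{j=1}^{L-1}{\bf I}_j,\qquad
{\bf I}_j=\frac i2\left(c_j^\dagger\boldsymbol\sigma c_{j+1}-{\rm h.c.}\right).
$$

It is conserved up to boundary terms, and on the open chain these are just the end spins:

$$
i[H_0,{\bf Q}]=\frac{2t^2}{U}({\bf s}_1-{\bf s}_L). \tag{4}
$$

To verify this, note that the one-body commutator $[\sum X_j,\sum{\bf I}_j]=-2i({\bf s}_1-{\bf s}_L)$ already produces the right side. Since $W$ commutes with every ${\bf s}_j$, and $X_j$ commutes with ${\bf s}_j+{\bf s}_{j+1}$, the remainder is

$$
-it\sum_j\left([X_j,{\bf s}_j\times{\bf s}_{j+1}]+[W,{\bf I}_j]\right).
$$

Both commutators vanish unless the bond holds two electrons. In that sector let $|s\rangle$ and $|\tau\rangle$ be the singly occupied singlet and $S^z=0$ triplet, and let $|d\rangle$ be the even doubly occupied state. Then

$$
X_j=2|s\rangle\langle d|+{\rm h.c.},\qquad I^z_j=i|\tau\rangle\langle d|+{\rm h.c.},\qquad
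({\bf s}_j\times{\bf s}_{j+1})^z=\tfrac i2|s\rangle\langle\tau|+{\rm h.c.}
$$

The $z$ components of the two commutators are $\pm i(|d\rangle\langle\tau|+{\rm h.c.})$, so they cancel. Rotational invariance completes the proof of Eq. (4).

For an even number of electrons the ground state of $H_0$ is a unique singlet [12]. Define the static response

$$
\chi(O,O')=2\,{\rm Re}\sum_{\nu\neq0}\frac{\langle0|O|\nu\rangle\langle\nu|O'|0\rangle}{E_\nu-E_0}.
$$

For $O=i[H_0,Q^z]$ the denominators cancel and $\chi=-i\langle[Q^z,O']\rangle$. Let ${\bf A}_j$ be the total spin of the sites $1,\dots,j$, and $\bar{\bf A}_j$ that of the remaining sites. Only the terms of $Q^z$ that cross the cut fail to commute with $A_j^z$, and they give

$$
-i[Q^z,A_j^z]=-(A_j^x\bar A_j^x+A_j^y\bar A_j^y)+\frac{t}{4U}X_j .
$$

In a singlet $\bar{\bf A}_j|0\rangle=-{\bf A}_j|0\rangle$, and the three spin directions are equivalent. Hence, for every $L$, $U>0$ and $1\le j<L$,

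$$
\chi(s_1^z-s_L^z,A_j^z)=\frac{\langle X_j\rangle}{8t}+\frac{U}{t^2}\,\langle(A_j^z)^2\rangle . \tag{5}
$$

This is the sum rule. Its first term has the free electron form. The repulsion adds a positive term that grows with distance.

We now use Eq. (5) to fix the couplings of the low energy theory. For $n<1$ the charge sector is a Luttinger liquid with $1/2<K\equiv K_\rho<1$, and for $n=1$ it is gapped [13]. The spin sector is the level-one SU(2) theory, with velocity $v_s$ and a marginal coupling $g$. At the energy $E\propto e^{-l}$,

$$
\frac{dg}{dl}=-g^2-\tfrac12g^3+O(g^4). \tag{6}
$$

Write ${\bf s}_1$ as $\pi v_s\rho(l)$ times the continuum spin density at the edge. To first order in $J$, the usual dimensionless Kondo coupling is then $\lambda=J\rho$. The edge spin density has dimension $1-g+O(g^2)$ [14], so $\rho g$ tends to a constant. Field theory alone does not determine this constant.

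The continuum spin susceptibility per unit length is $1/(2\pi v_s)$. A field $h$ on site 1 therefore draws a spin $\rho h/2$ to that edge, which is compensated uniformly along the chain. This gives

$$
\chi(s_1^z,A_j^z)=\frac\rho2\left(1-\frac jL\right),\qquad \chi(s_L^z,A_j^z)=-\frac\rho2\,\frac jL .
$$

For $j=L/2$ there is only one length, and the left side of Eq. (5) is $\frac12\rho(\ln L)[1+O(g)]$. On the right side $\langle X_j\rangle$ is bounded and $\langle(A^z_{L/2})^2\rangle\simeq\ln L/(4\pi^2)$. The coefficient of this logarithm is fixed by the level of the current algebra, so it is the same as for free electrons [15]. Since $g\simeq1/l$,

$$
\lim_{l\to\infty}\rho g=\frac{U}{2\pi^2t^2} \tag{7}
$$

for all $U>0$ and all $n$. As a check, at weak coupling the bare values are $\rho_0=\sin k_F/(\pi t)$ and $g_0=U/(2\pi t\sin k_F)$, and their product is Eq. (7).

The second quantity we need from the host is the integration constant of Eq. (6). In zero field the Bethe ansatz dressed energies [13] satisfy

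$$
\kappa(k)=-2t\cos k-\mu_0+\int_{-k_0}^{k_0}dk'\cos k'\,G(\sin k-\sin k')\kappa(k'),\qquad
G(u)=\int\frac{d\omega}{2\pi}\frac{e^{i\omega u}}{1+e^{U|\omega|/2t}},
$$

$$
\varepsilon(\Lambda)=\frac tU\int_{-k_0}^{k_0}dk\,\frac{\cos k\;\kappa(k)}{\cosh[2\pi t(\Lambda-\sin k)/U]}.
$$

Here $\mu_0$ is the chemical potential. The limit $k_0$ is fixed by $\kappa(\pm k_0)=0$ for $n<1$, and $k_0=\pi$ for $n=1$. With $\theta=2\pi t\Lambda/U$, the tails of $\varepsilon$ are $-Be^{-|\theta|}$, where

$$
B=-\frac{2t}{U}\int_{-k_0}^{k_0}dk\,\cos k\;\kappa(k)\,e^{2\pi t\sin k/U}. \tag{8}
$$

At half filling $B=4tI_1(2\pi t/U)$, with $I_1$ a modified Bessel function. For $U\gg t$ one finds $B=\pi\nu J_H$, where $J_H=4t^2/U$ and $\nu=n-\sin(2\pi n)/(2\pi)$.

In a small uniform field $h$, the function $\varepsilon$ obeys an integral equation on the tails. Its source is $h/2-Be^{-|\theta|}$ up to higher powers of $h$, and its kernel $G$ is independent of $U$ and $n$ when written in the variable $\theta$. The logarithmic correction to the bulk susceptibility, $1+g(h)/2+\dots$, therefore depends only on $h/B$. It follows that

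$$
\frac1g+\frac12\ln g=\ln\frac{cB}{E}+o(1), \tag{9}
$$

where the number $c$ depends on the renormalization scheme but not on $U$ or $n$.

We can now follow the impurity couplings. The tunnelling terms have dimension $(1+1/K)/2>1$ [4,5], and at half filling they are gapped. Before dying out they change $\lambda$ by $O(J^2)$. The diagonal potential has an effect of the same order, and otherwise acts only on the charge.

It is useful to let the spin couple to $m$ chain ends, our case being $m=2$. A redefinition $\lambda\to\lambda[1+O(g)]$ makes $\lambda g$ exactly constant at first order in $J$. The most general flow is then

$$
\frac{d\ln(\lambda g)}{dl}=\lambda\left[1-\frac m2\lambda+bg+O(\lambda^2+g^2)\right]. \tag{10}
$$

The leading term is the flow of Ref. [7], and the second is the multichannel term [16]. We shall not need the value of $b$, only that it is independent of $m$. This holds because a single spin operator of another end has zero expectation value. Another end thus enters through at least two vertices, which at this order gives only the multichannel term.

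Put $x=1/g$, $y=1/\lambda$ and $P=x^2+2xy$. Equations (6) and (10) give

$$
\frac{dP}{dx}=\frac{mx}{y}+1-2b+O\!\left(\frac1x+\frac{x}{y^2}\right). \tag{11}
$$

We start at a low energy that is independent of $J$. By Eq. (7), $\lambda g=UJ/(2\pi^2t^2)+O(J^2)$ there, so

$$
P=R^2+O(1),\qquad R=\frac{2\pi t}{\sqrt{UJ}}. \tag{12}
$$

The unknown $O(J^2)$ terms change $\sqrt P$ only by $O(1/R)$. This is why the prefactor of $T_K$ can be found without solving the impurity model.

We integrate until $y$ has fallen to a large fixed value $y_1$. Throughout this range $P-R^2=O(R\ln R)$, as the result confirms. While $y>\sqrt R$ we may put $y=(R^2-x^2)/2x$. The first term of Eq. (11) then integrates to

$$
2m\left[R\,{\rm artanh}\frac xR-x\right]_{x\simeq R-\sqrt R}=mR\ln(2\sqrt R)-2mR+o(R).
$$

For $y<\sqrt R$ we have $x\simeq R$ and $dx=-[1+O(1/y)]dy$, which adds $mR\ln(\sqrt R/y_1)$. The constant term adds $(1-2b)R$, and the errors are $O(R/y_1)+o(R)$. At the end point, therefore,

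$$
x_1+y_1=\sqrt P+o(1)=R+\frac m2\ln\frac{2R}{y_1}-m+\frac12-b+O(1/y_1)+o(1). \tag{13}
$$

At this scale $g\simeq1/R$ vanishes with $J$, so the remaining crossover is that of the ordinary $m$-channel Kondo model. We write the impurity magnetization as $M=\frac12(1-m\lambda_h/2)$ and define

$$
T_K=\lim_{h/T_K\to\infty}h\,\lambda_h^{m/2}e^{-1/\lambda_h}, \tag{14}
$$

where the limit $J\to0$ is taken first. To second order the ends contribute additively to the energy of the polarized impurity. The coefficient of $\lambda^2$ in $\lambda_h=\lambda+O(\lambda^2)$ is thus independent of $m$. Combining Eqs. (9), (13) and (14), and letting $y_1\to\infty$, we find

$$
T_K^{(m)}\simeq C\,B\,R^{1/2}\left(\frac{e^2}{2R}\right)^{m/2}e^{-R}, \tag{15}
$$

with a single number $C$ for all $m$, $U$ and $n$.

Two published solutions determine $C$. The first is the magnetization of the Kondo model [17], which for $m=1,2$ can be written

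$$
M=\frac12\int\frac{dz}{2\pi iz}\left(\frac h{T_H}\right)^z\left(\frac{mz}{2e}\right)^{mz/2}
\frac{\Gamma(1-\frac{mz}2)\,\Gamma(\frac{1-z}2)}{\sqrt\pi\,\Gamma(1-\frac z2)} .
$$

The contour is a vertical line with $0<{\rm Re}\,z<1$, and $T_H$ is the scale of that solution. Expansion at small $z$ gives the high field form

$$
2M=1-\frac m{2w}+\frac{m^2(1-\gamma-\ln w)}{4w^2}+\dots,\qquad
w=\ln\frac{2h}{T_H}+\frac m2\left(\ln\frac m2-1+\gamma\right),
$$

where $\gamma$ is Euler's constant. Equation (14) then yields $T_K=\frac12(2/m)^{m/2}T_H$. The pole at $z=1$ gives the low field forms

$$
M\simeq\frac{h}{2\sqrt{\pi e}\,T_K}\quad(m=1),\qquad
M\simeq\frac{h}{2\pi e\,T_K}\ln\frac{T_K}h\quad(m=2). \tag{16}
$$

The second solution is the Heisenberg chain with one end bond $rJ_H$ [6,7], for which $B=\pi J_H$ and $R=\pi/\sqrt r$. In its Bethe equations the impurity appears as two half sites with rapidities shifted by $\pm(1/r-1)^{1/2}$. The root density has tails $e^{-\pi|\Lambda|}$, so the impurity responds as $\cosh[\pi(1/r-1)^{1/2}]$ sites, each of susceptibility $1/(\pi^2J_H)$. For small $r$ this gives $M/h\simeq e^R/(2\pi B)$, and hence

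$$
T_K^{(1)}\simeq(\pi/e)^{1/2}Be^{-R}.
$$

The exponent and the absence of a power of $R$ both agree with Eq. (15). They are independent checks of Eqs. (7) and (11). The coefficient gives $C=\sqrt{2\pi}\,e^{-3/2}$. For the substitutional impurity we therefore obtain

$$
\boxed{\,T_K=\left(\frac{\pi e}{2R}\right)^{1/2}B\,e^{-R}\,[1+o(1)],\qquad R=\frac{2\pi t}{\sqrt{UJ}}\,}\tag{17}
$$

as $J\to0$, for every $U>0$ and $0<n\le1$.

Below $T_K$ the system is close to the two-channel fixed point, whose operator content is known [4,5,18]. The spin sector is that of an unbroken chain, and ${\bf S}$ becomes its staggered magnetization, of dimension $1/2$. The charge sector is still cut. The leading irrelevant spin operator has dimension $3/2$, and reflection symmetry forbids an asymmetry between the two sides.

For $n<1$ the only relevant perturbation is the exchange tunnelling, whose dimension is now $1/2K$. Up to powers of $R$, its amplitude has fallen to $e^{-R(1-K)/2K}$ at $T_K$. It then grows with exponent $(2K-1)/2K$, and reaches order one at an energy $T^*$ given by

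$$
\ln\frac B{T^*}=pR+O(\ln R),\qquad p=\frac{K}{2K-1}>1 . \tag{18}
$$

This intermediate regime changes the Friedel oscillations. Near a potential scatterer the $2k_F$ and $4k_F$ components decay as $j^{-(1+K)/2}$ and $j^{-2K}$. The latter dominates asymptotically only for $K<1/3$ [19], which the Hubbard chain never reaches.

Near the magnetic impurity, consider distances $j=e^{aR}$ with $1<a<p$, and omit powers of $R$. The $4k_F$ density involves only the charge and still decays as $j^{-2K}$. The $2k_F$ density contains the spin dimerization, whose expectation value vanishes in an unbroken spin chain. It first appears at first order in the operator of dimension $3/2$, which is the gradient of the dimerization [18]. This costs a factor $(\xi_K/j)^{1/2}$, where $\xi_K=v_s/T_K$. The exchange and potential tunnelling amplitudes also contribute through their product, $e^{R[a(3K-2)/2K-1/2]}$, but this is smaller by $e^{-R(1-a/p)}$. The ratio of the amplitudes is therefore

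$$
\ln\frac{\delta n_{4k_F}}{\delta n_{2k_F}}=\frac R2\,[a(2-3K)-1]+O(\ln R). \tag{19}
$$

This is positive for some $a<p$ precisely when $K(2-3K)>2K-1$, that is, when $K<1/\sqrt3$. The $4k_F$ oscillation then dominates for $e^{R/(2-3K)}\ll j\ll e^{pR}$. Since $K\to1/2$ at large $U$, this regime exists at every $n<1$.

We turn to the susceptibility. For $\tau\gg1/T_K$ the impurity autocorrelation is $\alpha/\tau$. A field cuts off this tail at $\tau\sim T_K/h^2$, so $M\simeq4\alpha h\ln(T_K/h)$. Comparison with Eq. (16) gives $\alpha=1/(8\pi eT_K)$.

Over the whole interval up to $1/T^*$ the running of $g$ must also be kept. The staggered magnetization has dimension $\frac12-\frac g4$ [20], which multiplies the correlation by $[g(T_K)/g(1/\tau)]^{1/2}$:

$$
\langle S^z(\tau)S^z(0)\rangle\simeq\frac{1}{8\pi e\,T_K\tau}\left(\frac{\ln B\tau}{R}\right)^{1/2},\qquad \frac1{T_K}\ll\tau\ll\frac1{T^*}. \tag{20}
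$$

Shorter times contribute $O(1/T_K)$ to Eq. (3). So do longer times, because at the transmitting and reflecting fixed points below $T^*$ [5] the spin has dimensions $(1+K)/2$ and $1$, both larger than $1/2$. The integral of Eq. (20) over $R<\ln B\tau<pR$ is larger by a factor of order $R$, and equals $R(p^{3/2}-1)/(12\pi eT_K)$. For $n<1$, Eqs. (3) and (17) then give

$$
\boxed{\,\chi_l=\frac{\sqrt2}{3(\pi e)^{3/2}}\left[\left(\frac{K}{2K-1}\right)^{3/2}-1\right]\frac{R^{3/2}e^{R}}{B}\,[1+o(1)]\,}\tag{21}
$$

Only $B$ and $K$, which are properties of the pure chain, enter besides $R$. At half filling there is no $T^*$. The upper limit $pR$ is replaced by $\ln L$, and $\chi_l$ diverges as $(\ln L)^{3/2}$.

Equation (21) shows that $\chi_l(U_2)/\chi_l(U_1)\to0$ as $J\to0$ for any fixed $0<U_1<U_2$. The decrease seen in Ref. [1] thus becomes exponentially strong in the infinite chain, and no minimum survives at fixed $U/t$. Equation (17) shows that $T_K$ also grows with $U$ at half filling, where the small rings showed no such trend. Two limits complete the dependence on $U$.

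The first is $U\sim J\ll t$, with $n<1$. Here the dimensionless exchange tunnelling $\mu$ must be retained. Its anomalous dimension is that of tunnelling between two weakly interacting wires [21], and the leading flow is

$$
\frac{d\lambda}{dl}=\lambda^2+\mu^2+g\lambda,\qquad
\frac{d\mu}{dl}=2\lambda\mu+\frac{3g-g_0}4\,\mu,\qquad g=\frac{g_0}{1+g_0l},
$$

with $\lambda(0)=\mu(0)=\lambda_0=J\rho_0$. The couplings diverge at $l_K\simeq\ln(t/T_K)$. To first order in $g_0$, the sum $f=\lambda+\mu$ obeys $df/dl=f^2+\frac34g_0f$, so

$$
l_K=\frac1{2\lambda_0}-\frac{3g_0}{32\lambda_0^2}+\dots \tag{22}
$$

In fact $l_K<1/(2\lambda_0)$ for every $g_0>0$. If $g_0\le4\lambda_0$, then $3g\ge g_0$ up to $l=1/(2\lambda_0)$, and so $df/dl>f^2$. If $g_0>4\lambda_0$, we drop $\mu^2$ and find that $\lambda$ diverges no later than the root of $\lambda_0(l+g_0l^2/2)=1$, which lies below $1/(2\lambda_0)$. For $g_0\gg\lambda_0$ this root is $R$ to leading order. The enhancement of $T_K$ therefore begins at $U=0$ and joins Eq. (17).

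The second limit is $U,E_\pm\gg t$ with fixed ratios. The charges are then free spinless fermions, and the spins form a Heisenberg chain [22] with exchanges $J_q$ between consecutive electrons $q$ and $q+1$. The occupation of an end site is $\nu$. Projected on these states, Eq. (4) reads

$$
\sum_qJ_q({\bf S}_q-{\bf S}_{q+1})=\nu J_H({\bf S}_{\rm first}-{\bf S}_{\rm last}),
$$

so $J_q=\nu J_H$ all the way to the edge. Second order perturbation theory couples the impurity to the first and last spins with strength $r\nu J_H$, where

$$
r=\frac{t'^2}{t^2}\,\frac U2\left(\frac1{E_-+U}+\frac1{E_+}\right). \tag{23}
$$

The tunnelling terms are proportional to the end-to-end correlation of the spinless fermions, which is $O(1/L)$. We are left with the Heisenberg chain with two modified links of Ref. [18], and the filling enters only through the unit of energy.

In this chain the tail (20) takes the form $Z(r)(\ln B\tau)^{1/2}/(\nu J_H\tau)$. Equation (17) gives $Z\propto e^{\pi/\sqrt r}$ at small $r$. At large $r$ the impurity and its two neighbours lock into a doublet. The impurity carries $-1/3$ of its spin and each neighbour carries $2/3$, so $Z(\infty)=Z(2/3)/9$ is finite.

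Now $r$ increases from zero to infinity with $U$. The amplitude $UZ(r)/(4\nu t^2)$, which multiplies the logarithm in $\chi_l$, therefore diverges at both ends of this regime. It has a minimum at a value of $U$ that is independent of the filling and is of order $t^2/J$ when $t'\sim t$ and $E_+\sim E_-$. For the parameters of Ref. [1], $J=2t/9$ and $e^R\approx800$ at $U=4t$. Rings of twelve sites lie well inside the screening cloud, so the position of their minimum need not be that of the infinite chain.

In conclusion, the Kondo temperature of a substitutional impurity in the Hubbard chain follows neither the ordinary exponential law nor a power law. It is given by Eq. (17), and the local susceptibility by Eq. (21). The enhancement by the host comes from the spin fluctuation term of the sum rule (5), and it stops only when the exchange of the host has dropped to the order of the impurity exchange. Screening from both sides also suppresses the $2k_F$ Friedel oscillation, which lets the $4k_F$ component dominate at values of $K_\rho$ that the Hubbard model does reach.

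Equation (15) applies to other one-dimensional hosts with a positive marginal coupling once $B$ and the limit of $\rho g$ are known. The value (7) of that limit, however, relies on Eq. (4). It would be interesting to learn how it changes when longer range interactions break the Yangian symmetry, or when the impurity level lies close enough to the band for the exchange to be retarded.

---

[1] K. A. Hallberg and C. A. Balseiro, arXiv:cond-mat/9505131.

[2] X. Wang, arXiv:cond-mat/9705302; W. Hofstetter, R. Bulla and D. Vollhardt, arXiv:cond-mat/9912396; S. Costamagna *et al.*, arXiv:cond-mat/0608725.

[3] D.-H. Lee and J. Toner, Phys. Rev. Lett. **69**, 3378 (1992); A. Furusaki and N. Nagaosa, Phys. Rev. Lett. **72**, 892 (1994).

[4] M. Fabrizio and A. O. Gogolin, Phys. Rev. B **51**, 17827 (1995).

[5] E. H. Kim, arXiv:cond-mat/0106575.

[6] H. Frahm and A. A. Zvyagin, J. Phys.: Condens. Matter **9**, 9939 (1997); Y. Wang, Phys. Rev. B **56**, 14045 (1997).

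[7] N. Laflorencie, E. S. Sørensen and I. Affleck, J. Stat. Mech. P02007 (2008), arXiv:0711.4350.

[8] A. Zhakenov, P. Kattel, A. Gleis and N. Andrei, arXiv:2608.12453.

[9] Y. Wang and J. Voit, arXiv:cond-mat/9609171; *Hubbard chain with a Kondo impurity*, arXiv:cond-mat/9810310; *Integrable impurities in Hubbard chain with the open boundary condition*, arXiv:cond-mat/9901074.

[10] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[11] D. B. Uglov and V. E. Korepin, Phys. Lett. A **190**, 238 (1994).

[12] E. H. Lieb and D. C. Mattis, Phys. Rev. **125**, 164 (1962).

[13] F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005); H. J. Schulz, Phys. Rev. Lett. **64**, 2831 (1990).

[14] I. Affleck and S. Qin, J. Phys. A **32**, 7815 (1999).

[15] H. F. Song, S. Rachel and K. Le Hur, arXiv:1002.0825.

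[16] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[17] N. Andrei and C. Destri, Phys. Rev. Lett. **52**, 364 (1984); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983); J. Stat. Phys. **38**, 125 (1985).

[18] S. Eggert and I. Affleck, Phys. Rev. B **46**, 10866 (1992); I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **360**, 641 (1991).

[19] R. Egger and H. Grabert, Phys. Rev. Lett. **75**, 3505 (1995); arXiv:cond-mat/9604026.

[20] I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989).

[21] D. Yue, L. I. Glazman and K. A. Matveev, Phys. Rev. B **49**, 1966 (1994).

[22] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
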